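\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\fact}[2]{\begin{itemize}\item[(#1)]{\sl #2}\end{itemize}}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}

\title{A SHORTER PROOF OF THE FIVE-COLOR THEOREM\\ FOR THE KLEIN BOTTLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nine forbidden subgraphs are known to characterize the $5$-colorable graphs in
the Klein bottle. We give a shorter proof of this theorem. It uses no computer,
and the only coloring result it quotes is Thomassen's list-coloring theorem for
plane graphs.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A graph is {\em $6$-critical} if it has no
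$5$-coloring while each of its proper subgraphs has one. We write $K+L$ for the
join of $K$ and $L$. We write $K_6^-$ for $K_6$ with one edge removed, and call
the ends of that edge the {\em tips}.

Thomassen~\cite{ThoCritical} proved that each surface carries only finitely many
$6$-critical graphs. The sphere has none, the projective plane has only
$K_6$~\cite{AlbHut}, and the torus has four~\cite{Tho5torus}. The list for the
Klein bottle was found by Chenette, Postle, Streib, Thomas and
Yerger~\cite{CPSTY} and, independently, by Kawarabayashi, Kr\'al', Kyn\v{c}l and
Lidick\'y~\cite{KKKL}. See~\cite{Sun} for recent work on critical graphs in
other surfaces.

Six graphs on that list come from one construction, a form of the Haj\'os--Ore
composition. Take a $K_6^-$ with tips $c_1,c_2$, and let $Q$ be the set of its
other four vertices. Take a $K_5$ whose vertex-set $R$ contains neither tip and
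satisfies $|Q\cap R|=t\le3$. Join each vertex of $R-Q$ to exactly one tip, using
both tips. We call the result a {\em composite graph of type $t$}. It has $11-t$
vertices, and it is determined by how the tips divide $R-Q$:
\begin{center}
\begin{tabular}{l|cccccc}
graph & $C_3+C_5$ & $K_2+H_7$ & $L_1$ & $L_2$ & $L_5$ & $L_6$\\ \hline
type & 3 & 2 & 1 & 1 & 0 & 0\\
division of $R-Q$ & $1,1$ & $2,1$ & $2,2$ & $3,1$ & $3,2$ & $4,1$\\
number of edges & 23 & 26 & 28 & 28 & 29 & 29
\end{tabular}
\end{center}
Here $H_7$ consists of triangles $p_2p_3p_4$ and $p_5p_6p_7$, the edge $p_4p_5$,
and a vertex $p_1$ adjacent to $p_2,p_3,p_6,p_7$. Deleting any vertex of $H_7$
leaves a $3$-colorable graph. We call $\{p_1,p_2,p_3,p_4\}$ and
$\{p_1,p_5,p_6,p_7\}$ its {\em diamonds}.

For two more graphs, start with the join of a triangle $hss'$ and a path
$r_1r_2r_3r_4$. Add a new triangle and join its three vertices to $h$. Join the
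first of them to $r_1,r_2$ and the second to $r_3,r_4$. Joining the third to
$r_1,r_4$ gives $L_3$, and joining it to $r_2,r_3$ gives $L_4$. Both graphs have
$10$ vertices and $30$ edges.

\begin{theorem}[\cite{CPSTY,KKKL}]\label{main}
Let $G$ be drawn in the Klein bottle. Then $G$ is $5$-colorable if and only if it
contains none of $K_6$, $C_3+C_5$, $K_2+H_7$, $L_1,\ldots,L_6$ as a subgraph.
\end{theorem}

The proof in~\cite{KKKL} is computer-assisted. The proof in~\cite{CPSTY} takes
about thirty pages. It also draws on lemmas from~\cite{Tho5torus}, on results of
Gallai and Toft about small critical graphs, and on a theorem of
Sasanuma~\cite{Sas}. Apart from standard facts about surfaces, ours needs only
the following.

\begin{theorem}[Thomassen~\cite{Tho5choose}]\label{choose}
A plane graph can be properly colored from any lists that have size at least
three on the outer face and at least five elsewhere.
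\end{theorem}

Like the earlier proofs, we take a minimal counterexample $G$, delete a vertex of
degree five, identify two of its neighbors, and find one of the nine graphs in the
result. The difference is that we study the cliques of $G$ first. The graph
$K_6^-$ has only one $5$-coloring up to permuting colors, and it leaves so little
room in the Klein bottle that the critical graphs containing it are quickly
determined. This is done in Section~\ref{sec:dense}, and afterwards no graph on
the list has to be recognized in $G$. In Section~\ref{sec:reduce} we show that
each identification misses some $K_5$ of $G$. In Section~\ref{sec:use} we show
that $G$ has only one $K_5$, and finish with Euler's formula. Thus we avoid the
six-step extremal choice made in~\cite{CPSTY}, as well as the analysis of the
drawings of $K_6$ and their vertex splittings. Most of the case analysis that
remains is in Lemma~\ref{nod}.

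Several ingredients come from earlier work, although we prove all of them here.
Lemma~\ref{disk} recasts \cite[Lemma~2.2]{CPSTY}, which extends
\cite[Lemma~4.1]{Tho5torus}, and it uses Theorem~\ref{choose} in the same way.
Lemma~\ref{faces}(ii) is contained in \cite[Lemmas~2.9 and~2.10]{CPSTY}, and
Lemma~\ref{regular} is Sasanuma's theorem. The common description of the composite
graphs appears in the proof of \cite[Lemma~4.2]{CPSTY}. Two devices in our
Lemma~\ref{nod}, reserving a color for one vertex and comparing degrees under
different identifications, are used for $L_3$ and $L_4$ in
\cite[Lemma~3.5]{CPSTY}. These numbers refer to the arXiv version
of~\cite{CPSTY}.

\section{Lemmas}

A {\em coloring} is a proper coloring with colors $1,\ldots,5$. A vertex
{\em sees} the colors of its colored neighbors. A drawing is {\em $2$-cell} if
all its faces are open disks. The {\em excess} of a face is its length minus
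three, and we put $\ex(H)=3|V(H)|-|E(H)|$. We use the following facts about a
connected graph $H$ with at least three vertices drawn in the Klein bottle;
see~\cite{MohTho} for background.

\begin{itemize}
\item[(T1)] We have $\ex(H)\ge0$, with equality only for triangulations. If $H$
is $2$-cell, then its faces have total excess $\ex(H)$, and every connected graph
whose drawing extends that of $H$ is $2$-cell. For a $2$-cell drawing in the
projective plane the total excess is $\ex(H)-3$.
\item[(T2)] If $H$ is nonplanar and not $2$-cell, then one face is an open
M\"obius band and the others are disks. Replacing that face by a disk gives a
$2$-cell drawing in the projective plane.
\item[(T3)] A disk face cannot contain a $K_4$ all of whose vertices have
neighbors on its boundary. An open disk bounded by a cycle contains at most one
vertex of any $K_5$.
\end{itemize}
The first two follow from Euler's formula. A violation of (T3) would give a plane
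drawing of $K_5$. For the second statement, note that at most three vertices of
the $K_5$ would be on the cycle, so the edges among them could be redrawn outside
the disk.

Suppose that some vertices of a graph are colored. An {\em obstruction} is a
sequence $u_1,\ldots,u_j$ of uncolored vertices, where $j\ge0$, followed by an
{\em end}, which is a further uncolored vertex or triangle. We require that when
$u_1,\ldots,u_j$ are colored in turn, each sees exactly four colors, and that
afterwards
\begin{itemize}
\item the end vertex sees all five colors, in which case the {\em weight} is $j+2$, or
\item the vertices of the end triangle see the same three colors, in which case
the {\em weight} is $j+3$.
\end{itemize}
For each vertex of the obstruction select one edge for each color it is required
to see. These edges and those of the end triangle are called {\em used}. An
obstruction with $n$ vertices and weight $w$ uses $3n+w$ edges. So if it lies in
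disk faces of total excess $\sigma$, the used edges cut those faces into disks of
total excess $\sigma-w$. In particular, $w\le\sigma$.

If no uncolored vertex sees five colors, then an obstruction of weight three is a
{\em pair} or a {\em triple}. A pair consists of two adjacent vertices that see
the same four colors, and a triple is a triangle whose vertices see the same three
colors. Inside a hexagon $w_1\cdots w_6$ they can be drawn in only one way, up to
rotation:
\begin{itemize}
\item[(H1)] the vertices of a pair are joined to $w_1,w_2,w_3,w_4$ and to
$w_4,w_5,w_6,w_1$;
\item[(H2)] the vertices of a triple are joined to $w_1,w_2,w_3$, to $w_3,w_4,w_5$
and to $w_5,w_6,w_1$; hence opposite vertices of the hexagon have the same color.
\end{itemize}

\begin{lemma}\label{disk}
Let $G$ be a plane graph with outer cycle $C$ of length at most seven. If a
coloring of $G[V(C)]$ does not extend to $G$, then there is an obstruction.
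\end{lemma}

\begin{proof}
We use induction on the number of vertices of $D=G\setminus V(C)$. We may assume
that the coloring extends to every proper subset of $V(D)$, so that the vertices
of $D$ have degree at least five in $G$. By Theorem~\ref{choose} some vertex of
$D$ sees at least three colors. Let $u$ see as many as possible. If it sees five
we are done. Otherwise its edges to $C$ cut the disk into disks of length at most
seven, and for each color available at $u$ the induction gives an obstruction in
one of them. If $u$ sees four colors, we put $u$ in front of this obstruction.

So every vertex of $D$ has a list of at least two available colors, and the list
of $u$ is $\{\alpha,\beta\}$. The corresponding obstructions $O_\alpha,O_\beta$
have weight at least three. Thus $u$ and $O_\alpha$ leave only disks of length at
most four, and every coloring extends into such disks by induction. It follows
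that $D$ consists of $u$ and $O_\alpha$, and likewise of $u$ and $O_\beta$.

Suppose that $|V(D)|\le4$. Every vertex of $D$ has a neighbor on $C$, so
$D\ne K_4$. Choose $b,c\in V(D)$ so that the other vertices, at most two, are
nonadjacent. Each of those rules out at most one unordered pair of distinct colors
on $b,c$, namely its own list. If $b,c$ are nonadjacent and have the same list,
color them alike. Otherwise they can receive at least three unordered pairs,
unless they are adjacent and have the same list of size two. In that case a vertex
that rules out this pair forms a triple with $b$ and $c$.

Now let $|V(D)|\ge5$. Then $O_\alpha$ consists of a vertex $p$ followed by a
triangle $T$. It has weight four, so $C$ has length seven and the disk is
triangulated. Now $p$ is the only vertex of $D\setminus u$ with four neighbors in
$V(C)\cup\{u\}$, and so $O_\beta$ also consists of $p$ followed by $T$. Hence $p$
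is adjacent to $u$ and has list $\{\alpha,\beta\}$. The triangle $T$ lies in a
hexagon, and (H2) holds for both ways of coloring $u,p$. One of $u,p$ is on this
hexagon. The opposite vertex has the same color, so it belongs to $C$ and has both
colors $\alpha$ and $\beta$, a contradiction.
\end{proof}

\begin{corollary}\label{fill}
Let $G$ be a $6$-critical graph in the Klein bottle. Consider some disk faces of a
connected subgraph, of total excess $\sigma\le4$, and suppose that the set $X$ of
vertices of $G$ inside them is nonempty.
\begin{itemize}
\item[\rm(i)] Every coloring of $G\setminus X$ has an obstruction in $X$. An
obstruction of weight at least $\sigma-1$ includes all of $X$. One of weight
$\sigma$ triangulates the faces and uses every edge of $G$ inside them.
\item[\rm(ii)] Suppose there is just one face. Then its length is at least five.
If the length is five, then $X$ is one vertex, adjacent to five boundary vertices.
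If it is six, then $X$ is one vertex, or is drawn as in {\rm(H1)} or {\rm(H2)}.
\end{itemize}
\end{corollary}

\begin{proof}
The graph $G\setminus X$ has a coloring, and each coloring fails to extend into
some face. Cut that face out along its boundary walk and apply Lemma~\ref{disk}.
Since weights are at least two, disks of excess at most one contain no vertices.
The rest follows from the remarks before Lemma~\ref{disk}.
\end{proof}

\begin{lemma}\label{band}
Let $G\ne K_6$ be a $6$-critical graph in the Klein bottle, and let $H$ be a $K_5$
or $K_6^-$ in $G$. Then $G\setminus V(H)$ lies in one face of $H$. If $H$ is not
$2$-cell, then its other faces are triangular faces of $G$ and together form a
M\"obius band. The boundary of this band is a $5$-cycle if $H=K_5$, and a
$4$-cycle through both tips if $H=K_6^-$.
\end{lemma}

\begin{proof}
The subgraph $H$ is induced and has only one coloring up to permuting colors. By
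criticality $G\setminus V(H)$ is connected, so it lies in one face $f$. Every
vertex of degree four in $H$ is incident with $f$. Suppose that $H$ is not
$2$-cell. By (T1) and (T2) the total excess is two for $K_5$ and one for $K_6^-$.
So $f$ is bounded by a cycle as stated, and the other faces are triangles. Since
$G$ has no $K_6$, Corollary~\ref{fill}(ii) shows that $f$ is not a disk. Its
complement is therefore a projective plane with an open disk removed.
\end{proof}

We call a $K_5$ that is not $2$-cell a {\em band}. Its five edges off the boundary
cycle are its {\em chords}. Each of its five triangular faces has one boundary
edge and two chords, since two boundary edges on one triangle would meet at a
vertex of degree two.

\begin{lemma}\label{faces}
Let $J\ne K_6$ be a $6$-critical graph in the Klein bottle that is listed in
Theorem~\ref{main}.
\begin{itemize}
\item[\rm(i)] For no edge $e$ is $J\setminus e$ projective planar. In particular,
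$J$ is $2$-cell.
\item[\rm(ii)] If $J$ is composite of type $t\le1$, then its faces are triangles,
except for $2-t$ pentagons of the form $c_1ac_2bb'$ with $a\in Q-R$ and
$b,b'\in R-Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $J\setminus e$ is drawn in the projective plane. Then
$\ex(J)\ge2$, so $J$ is composite of type $t\le1$. Let $c_1$ be a tip with at
least two neighbors in $R-Q$. If $t=1$, then $J\setminus e$ is a triangulation.
But the neighbors of $c_1$ do not form a cycle, because the vertex of $Q\cap R$
separates those in $Q-R$ from those in $R-Q$. If $t=0$, then the total excess is
two. At least two corners at $c_1$ lie between an edge to $Q$ and an edge to $R$.
The face at such a corner either visits $c_1$ twice and has length at least six,
or visits $c_2$ and has length at least five. So the total excess is at least
three, a contradiction.

(ii) By (T3), neither the $K_6^-$ on $Q\cup\{c_1,c_2\}$ nor the $K_5$ on $R$ is
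$2$-cell. The two M\"obius bands given by Lemma~\ref{band} have no common face.
Replacing them by disks yields a sphere, in which a $4$-cycle $c_1ac_2a'$ and a
$5$-cycle on $R$ bound faces and share $t$ vertices. The only other edges are the
$5-t$ edges from the tips to $R-Q$, and those at each tip are consecutive. They
cut the region between the two cycles into triangles and $2-t$ pentagons as stated.
\end{proof}

For descriptions of the graphs in the next lemma see~\cite{Kasai}; we do not need
the full classification.

\begin{lemma}\label{regular}
A connected graph in the Klein bottle with minimum degree at least six has a
coloring.
\end{lemma}

\begin{proof}
By (T1) the graph is a $6$-regular triangulation. Making its faces equilateral
gives a flat Klein bottle. So the graph is the quotient of the triangular lattice
by a group generated by a glide reflection and a translation perpendicular to its
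axis. The axis is parallel or perpendicular to an edge, which we take to be
horizontal. The lattice vertices lie on vertical lines, called {\em columns},
which we number consecutively. A vertex in column $i$ has two neighbors in each of
the columns $i\pm1$ and one in each of the columns $i\pm2$.

If the axis is horizontal, then the translation preserves each column and the
glide shifts the columns by some $k\ge1$. For $k\le2$ the quotient has a loop, so
$k\ge3$. Give each column a single color, with period $k$, by concatenating blocks
$123$, $1234$ and $12345$.

If the axis is vertical, then the translation shifts the columns by $2p$, and
$p\ge3$ because the graph is simple. We may assume that the glide maps column $i$
to column $-i$ or to column $1-i$. Let $V_i$ be the image of column $i$ in the
quotient. The vertex-set is partitioned into $V_0,\ldots,V_p$ in the first case
and into $V_1,\ldots,V_p$ in the second. Along an edge the index changes by at
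most two. We color the sets in order, each time avoiding the colors on the two
preceding sets.

In the first case $V_1$ and $V_{p-1}$ induce matchings and get two colors each,
while the other sets are independent and get one. Three consecutive sets need at
most five colors, so this succeeds. In the second case $V_1$ and $V_p$ induce
$2$-regular graphs and the other sets are independent. Use three colors on $V_1$
and one on each of $V_2,\ldots,V_{p-1}$. Each vertex of $V_p$ has just one
neighbor in $V_{p-2}$ and so sees at most two colors. Hence $V_p$ can be colored
greedily.
\end{proof}

\section{Excluding $K_6^-$}\label{sec:dense}

For the rest of the paper, suppose that $G$ is a $6$-critical graph in the Klein
bottle that is not listed in Theorem~\ref{main}, with as few vertices as possible.
None of the listed graphs has a coloring. Indeed, in a composite graph the tips
would have the same color, which could not appear on $R$. In $L_3$ and $L_4$ the
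path would be colored alternately, and the added triangle would be a triple. Thus
$G$ contains none of the listed graphs.

A vertex of $G$ is {\em low} if it has degree five. A {\em wedge} is an induced
path $xvy$ in which $v$ is low. Low vertices exist by Lemma~\ref{regular}, and
each is the middle of a wedge because $G$ has no $K_6$. Given a wedge, delete the
other three edges at $v$, contract the wedge to a vertex $z$, and discard parallel
edges. The resulting graph is drawn in the Klein bottle. It has no coloring, since
a coloring of $G\setminus v$ in which $x$ and $y$ agree extends to $v$. Choose a
$6$-critical subgraph $J$ of it with as few vertices as possible, and call it the
{\em core} of the wedge. By the choice of $G$, the core is one of the nine graphs
and contains $z$.

\begin{lemma}\label{k6minus}
$G$ contains no $K_6^-$. Equivalently, a vertex outside a $K_5$ has at most three
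neighbors in it.
\end{lemma}

\begin{proof}
Since $G$ contains neither $K_6$ nor a composite graph,

\fact{$*$}{for each $K_6^-$ in $G$, every $K_5$ that avoids the tips has a vertex
adjacent to neither tip.}

Let $H$ be a $K_6^-$ in $G$, with tips $c_1,c_2$ and remaining vertex-set $Q$.
Suppose first that $H$ is not $2$-cell, and let $c_1ac_2a'$ bound the M\"obius
band of Lemma~\ref{band}. The two vertices inside this band are low. Let $v$ be
one of them, and let $J$ be the core of $c_1vc_2$. The other one has degree three
after the contraction, so it is not in $J$. Replacing the band by a disk and
identifying $c_1$ with $c_2$ across it, we draw $J\setminus aa'$ in the projective
plane. Thus $J=K_6$ by Lemma~\ref{faces}(i), contrary to ($*$).

So $H$ is $2$-cell, and $\ex(H)=4$. Color $H$. No vertex sees five colors, so by
Corollary~\ref{fill} the remaining vertices form an obstruction $O$ of weight
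three or four. Suppose that $O$ is a pair or a triple. If its vertices do not see
the color of the tips, then $O$ and its neighbors in $Q$ form a $K_6$. If they do,
then $O$ and its neighbors in $Q$ form a $K_5$ that violates ($*$).

Hence the weight is four and all edges outside $H$ are used. Let $u$ be the first
vertex of $O$, give it its forced color, and let $H'=G[V(H)\cup\{u\}]$. As $G$ has
minimum degree five, $O-u$ is a pair or a triple for $H'$. It lies in a hexagonal
face of $H'$, and every vertex of degree four in $H'$ has a neighbor in it. By
(H1) and (H2) no color occurs three times on the hexagon. So $u$ is not adjacent
to all of $Q$, for then $c_1,c_2,u$ would all be on the hexagon. Therefore $H'$ is
the join of a triangle $hss'$ and an alternately colored path $r_1r_2r_3r_4$, and
both $r_1$ and $r_4$ have neighbors in $O-u$.

Suppose that $O-u$ is a triple. By (H2) one vertex of the triangle, say $h$,
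occupies two opposite positions of the hexagon. The other positions form two edges
of the path that cover $r_1$ and $r_4$. So the hexagon is $hr_1r_2hr_3r_4$, and
the two ways of placing the triple give $L_3$ and $L_4$, a contradiction.

So $O-u$ is a pair $u',u''$. Each of these vertices is adjacent to one path vertex
of each color and, say, to $h$ and $s$. If they have a common neighbor $r$ on the
path, then $\{h,s,r,u',u''\}$ violates ($*$), the tips being the two path vertices
of the other color. Otherwise $\{w_1,w_4\}=\{h,s\}$ in (H1), and $w_2w_3$ and
$w_5w_6$ are disjoint edges of the path. Say $u'$ is adjacent to $r_1,r_2$ and
$u''$ to $r_3,r_4$. Then $\{h,s,r_3,r_4,u''\}$ violates ($*$) for the $K_6^-$
formed by $h,s,r_1,r_2$ and the tips $s',u'$.
\end{proof}

\begin{lemma}\label{share}
Distinct copies $K,K'$ of $K_5$ in $G$ share at most two vertices. If both are
bands, then they have no common triangular face and no chord of one is an edge of
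the other.
\end{lemma}

\begin{proof}
They do not share four vertices, by Lemma~\ref{k6minus}. Let both be bands. A
common triangular face would have an edge that is a chord of both. The other face
at that edge would then be common too, giving four common vertices. So there is no
common triangular face. Hence no chord of one is an edge of the other, and they
share at most two vertices.

It remains to exclude the case that one of them is $2$-cell and
$S=V(K)\cap V(K')$ has size three. Put $P=V(K)-S$ and $P'=V(K')-S$. The graph
$H=K\cup K'$ is induced and $2$-cell, and $\ex(H)=4$. Fix the colors on $K$. Then
$H$ has two colorings, which differ by exchanging the colors on $P'$. By
Lemma~\ref{k6minus} no vertex sees five colors, so for each coloring the set
$X=V(G)-V(H)$ forms an obstruction.

For at least one of the colorings, $X$ is a triple. Indeed, if it is not a triple
for the first, then some $u\in X$ sees four colors. By Lemma~\ref{k6minus}, $u$
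has two neighbors in $S$, one in $P$ and one in $P'$. In the second coloring the
last two agree, so $u$ sees three colors and has an unused edge. The obstruction
then has weight three and is not a pair.

If the triple sees two colors of $S$, then two of its vertices have a common
neighbor of the third color, and we obtain a $K_6^-$. So it sees the color of one
vertex $a\in S$ and the two colors of $P$. In the other coloring its vertices see
no colors but these three, and so each again sees all three. Hence every vertex of
$X$ is adjacent to $a$, and to all of $P$ or all of $P'$. As there is no $K_6$, we
may assume that two of them, forming a set $X'$, are adjacent to all of $P$, and
the third to all of $P'$.

Consider the edges between cyclically consecutive sets among
$S-\{a\},\,P,\,X',\,X-X',\,P'$, together with the nine edges at $a$. They form a
graph with $10$ vertices and $25$ edges, which has at least $15$ faces. Every
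triangle of this graph contains $a$, so at most nine faces are triangles. Thus
$50\ge9\cdot3+6\cdot4=51$, a contradiction.
\end{proof}

\section{Reducing to $K_5$}\label{sec:reduce}

Let $xvy$ be a wedge with core $J\ne K_6$. By Lemma~\ref{faces} and (T1), all
faces of $J$ are disks of length at most five, and so they are bounded by cycles.
The faces at $z$ therefore merge into a disk face $\Delta$ of $J\setminus z$. In
$G$, this face contains the wedge.

\begin{lemma}\label{outcomes}
Every wedge $xvy$, with core $J$, satisfies one of the following.
\begin{itemize}
\item[\rm(a)] Some $K_5$ disjoint from the wedge has each of its vertices adjacent
to $x$ or $y$.
\item[\rm(b)] There are two copies $K,K'$ of $K_5$ disjoint from the wedge. Four
vertices of $K$ are each adjacent to $x$ or $y$, and the fifth has a neighbor in
$V(K')-V(K)$.
\item[\rm(c)] Some $K_5$ disjoint from the wedge contains a low vertex, and the
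wedge lies in an open disk bounded by a cycle.
\item[\rm(d)] $J\ne K_6$, and $z$ is adjacent to all other vertices of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
If $J=K_6$, then (a) holds. In the other cases we use that $z$ belongs to every
$K_6^-$ of $J$, by Lemma~\ref{k6minus}.

Let $J$ be composite. If $z\in Q\cap R$, then (d) holds, and if $z$ is a tip, then
(b) holds. So let $z\in Q-R$. Then $t\le1$, for otherwise some tip has four
neighbors in $R$. By Lemma~\ref{faces}(ii), $\Delta$ is bounded by a cycle, which
consists of the five neighbors of $z$ and possibly two vertices of $R-Q$. Since
$5-t>2(2-t)$, some vertex of $R-Q$ is on no pentagonal face. Its five faces are
triangles that avoid $z$, so it is low in $G$. Thus (c) holds.

Let $J$ be $L_3$ or $L_4$. Then $J$ is a triangulation and
$z\in\{h,s,s',r_2,r_3\}$. If $z=h$, then (d) holds. Since $x$ and $y$ are
nonadjacent, Corollary~\ref{fill}(ii) shows that $z$ has degree at least seven. Up
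to symmetry this leaves $J=L_4$ and $z=r_2$. Then $r_4$ is low in $G$, and (c)
holds for $\{h,s,s',r_3,r_4\}$.
\end{proof}

\begin{lemma}\label{nod}
Outcome {\rm(d)} does not occur. In particular, every wedge is disjoint from some
$K_5$ of $G$.
\end{lemma}

\begin{proof}
Suppose that (d) holds. Let $H=G[V(J)-\{z\}]$ and $n=|V(H)|$. Then $H$ is not
$4$-colorable, but by the minimality of $J$ all its proper induced subgraphs are.
Either $n=9$ and all faces of $J$ at $z$ are triangles, or $n\in\{7,8\}$ and all
faces of $J$ are triangles except for one quadrilateral. So $\Delta$ has length
$\ell\le\min\{9,n+1\}$. For $n=7$ the graph $J\setminus z$ is $K_2+C_5$, and for
$n=8$ it is the join of a vertex $q$ with $H_7$. At most one vertex of $G$ is
neither in $H$ nor in $\Delta$, namely a vertex $u$ inside the pentagon of $L_1$
or $L_2$. If $u$ exists, then $H=J\setminus z$.

\fact{1}{For every nonempty independent set $I$ of $H$, there is a coloring of $H$
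and $u$ in which $I$ is the set of vertices of $H$ with color $5$.}

If $u$ does not exist or has no neighbor in $I$, then $4$-color $H\setminus I$ and
give $u$ color $5$. Otherwise it suffices to $4$-color $H\setminus w$ together
with $u$, where $w\in I$ is on the pentagon. We do so by removing vertices of
degree at most three, one at a time. If $w\in R-Q$, remove the rest of $R-Q$,
starting off the pentagon, and then $u$; this leaves $K_5$ minus an edge.
Otherwise remove the rest of $Q-R$ in the same way, and then $u$ and the tips in a
suitable order; this leaves $K_4$. This proves (1).

Partition $V(H)$ into the set $A$ of vertices adjacent to $x$ but not $y$, the set
$B$ of those adjacent to $y$ but not $x$, and the set $M$ of those adjacent to
both. As $G$ is critical, $A$ and $B$ are nonempty. To {\em mark} an independent
set $I\subseteq B$ is to take a coloring as in (1) and give $x$ color $5$. Subsets
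of $A$ are marked in the same way, using $y$. Let $Y$ be the set of vertices in
$\Delta$ other than $x$ and $y$.

\case{Case 1: one of $x,y$, say $y$, has at most four neighbors in $H$.}

Represent each edge of $J$ at $z$ by an edge at $x$ whenever possible, and add the
wedge. This gives a subgraph of $G$ in which the neighbors of $y$ are $v$ and the
vertices of $B$. Its two faces at $v$ are a pentagon $P=xvyba$ and a face $P'$,
which is a pentagon $xvycd$ or a hexagon $xvyced$. Here $b,c\in B$ and
$a,d\notin B$, and if $P'$ is a hexagon, then $n\le8$. By
Corollary~\ref{fill}(ii), $Y-\{v\}$ lies in $P\cup P'$. Also $|B|\ge2$, since
otherwise $v$ and $y$ lie in a disk of length at most five.

Suppose first that $P'$ contains a vertex $v'$ of degree six. Then $v$ has just
one edge inside $P'$, so it is joined to $a$ and $b$ inside $P$. Thus $\Delta$ is
triangulated, $H=J\setminus z$ and $M=\emptyset$, and there is symmetry between
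$x,a,d$ and $y,b,c$. Whenever we mark a set containing $b$, the vertex $y$ sees at
least four colors, for otherwise we can color $v',y,v$ in this order. So
$|B|\ge4$, and likewise $|A|\ge4$. Hence $n=8$, $|A|=|B|=4$, and $b$ is adjacent
to the rest of $B$. Moreover $b\ne q$. Otherwise color $x,q$ with $5$, color $y,d$
with $4$, $3$-color $H_7\setminus d$, and finish with $v'$ and $v$. Symmetrically,
$a\ne q$ and $a$ is adjacent to the rest of $A$. We may assume that $q\in B$. Then
$a$ has four neighbors in $H_7$, so $a=p_1$ and $B=\{q,b,p_4,p_5\}$. But $p_4$ and
$p_5$ have no common neighbor in $H_7$, a contradiction.

By Corollary~\ref{fill}(ii), all vertices of $Y$ are now low. Also $G[Y]$ is
connected, since a single vertex in $P'$ nonadjacent to $v$ would leave $v$ with
degree at most four. A coloring of all other vertices extends to a connected set
of low vertices if one of them has two neighbors of the same color: color the set
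in order of decreasing distance from that vertex. We can mark any vertex of $B$
and then color $y$. Therefore

\fact{2}{no vertex of $Y$ is adjacent both to $x$ and to a vertex of $B$.}

So a pentagon among $P,P'$ contains no vertex and at most one edge at $v$. It
follows that $P'$ is a hexagon and contains at least two edges at $v$.

Suppose that $P'$ contains a vertex. Then $v$ has a neighbor $v'$ inside $P'$ that
is not adjacent to $x$, and $Y-\{v'\}$ is connected. This is clear for (H1) and
(H2). If $P'$ contains a single vertex, then the second edge at $v$ must be $vd$,
by (2), and it separates that vertex from $x$. We have $B\ne\{c,e\}$, since
otherwise the boundary walk of $\Delta$ would contain $e,c,e$ consecutively. So we
can mark a vertex of $B-\{c,e\}$, color $y$, and give $v'$ color $5$. Now $v$ has
two neighbors of color $5$, and the coloring extends, a contradiction.

Thus $Y=\{v\}$, and the neighbors of $v$ are $x,y,a,d,e$. The edge $ve$ blocks
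both $cd$ and $yd$ inside $P'$, so $H=J\setminus z$ and $M\subseteq\{a,e\}$. The
vertex $y$ is low. Hence $A'=\{a,d,e\}-M$ is a subset of $A$ of size $|B|-1$ that
contains $d$. In every coloring of $G\setminus\{v,y\}$ the vertices $v$ and $y$
must see the same four colors. Therefore

\fact{3}{in every coloring of $G\setminus\{v,y\}$ the vertices of $B$ have
distinct colors, and each color on $A'$ appears on $B$.}

By marking we see that $B$ is a clique. No vertex of $B$ is adjacent to all other
vertices of $H$, for we could mark it, give $d$ color $4$, and $3$-color the rest
of $H$. So if $n=7$, then $B$ is an edge of the $C_5$, and $x$ and $H\setminus B$
form a $K_6^-$. Hence $n=8$ and $q\notin B$. By Lemma~\ref{k6minus}, $B$ meets
both diamonds. If $B=\{p_4,p_5\}$, then $\{x,q,p_1,p_2,p_3\}$ and
$\{x,q,p_1,p_6,p_7\}$ contradict Lemma~\ref{share}. So we may assume that $B$ is
$\{p_1,p_2\}$ or $\{p_1,p_2,p_3\}$.

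Color $x,p_1$ with $5$, color $q$ with $4$, and use $1,2,3$ on the triangles
$p_2p_3p_4$ and $p_5p_6p_7$. By (3), $A'\subseteq\{p_5,p_6,p_7\}$. Either of
$p_6,p_7$ can be given the color of $p_4$, so $A'=\{p_5\}$ and $B=\{p_1,p_2\}$.
But $p_5$ can be given the color of $p_3$, contrary to (3). This completes Case~1.

\case{Case 2: both $x$ and $y$ have at least five neighbors in $H$.}

The edges from $x,y$ to $H$ cut $\Delta$ into disks of total excess at most
$\ell+3-10\le2$, and one of these disks contains $v$. So equality holds,
$n\in\{8,9\}$, $Y=\{v\}$, and the edges at $x,y,v$ triangulate $\Delta$. Thus $x$
and $y$ have degree six, and the neighbors of $v$, in their order around $v$, form
a cycle $xabyc$. We have $c\in M$ and $|M|=10-n$. If $x$ and $b$ have the same
color, then $v$ can be colored last. Hence

\fact{4}{if $b\in B$, then $y$ sees five colors whenever a set containing $b$ is
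marked; in particular, $b$ is adjacent to the rest of $B$.}

The same holds for $a$, $A$ and $x$.

Suppose that $n=8$. Then $H=J\setminus z$ and $|A|=|B|=3$, and at most one of
$a,b$ is in $M$.

\fact{5}{If $b\in B$, then $q$ is a neighbor of $y$ other than $b$. Likewise, if
$a\in A$, then $q$ is a neighbor of $x$ other than $a$.}

Indeed, by (4) the vertex $y$ sees the color of $q$, which occurs only once in
$H$. If $q=b$, then mark $q$, give color $4$ to two nonadjacent neighbors of $y$
in $H_7$, and $3$-color the rest of $H_7$. This contradicts (4), and so (5) holds.

Assume that $q\notin M$, say $q\in B$. By (5) we have $a\in M$ and $b\in B-\{q\}$.
So $y$ is adjacent to $a,b,c$, and these lie in $H_7$. If they form a triangle,
then $\{a,b,c,y,v,q\}$ spans a $K_6^-$. Otherwise mark $q$, give color $4$ to two
nonadjacent vertices among $a,b,c$, and $3$-color the rest of $H_7$. This coloring
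extends to $y$ and $v$. Both conclusions are impossible.

So $q\in M$. Write $M=\{q,m\}$ and assume, by symmetry, that $b\in B$. By
Lemma~\ref{k6minus} neither $A\cup\{m\}$ nor $B\cup\{m\}$ is a diamond. By (4),
the set $W=(B-\{b\})\cup\{m\}$ contains two neighbors of $b$ and receives three
colors in every $3$-coloring of $H_7\setminus b$. Put $T=\{p_2,p_3,p_4\}$. If
$b=p_1$, we may assume that $p_2\in W$. Since $p_2$ and $p_3$ can exchange colors,
$p_3\in W$. The third vertex of $W$ always has the color of $p_4$, so it is $p_4$,
and $B\cup\{m\}$ is a diamond. We may therefore assume that $b\in T$. Then $W$
contains a vertex of $T-\{b\}$, and so it contains both, since they can exchange
colors. Its third vertex has the color of $p_1$, and is not $p_1$, so it is $p_5$.
Thus $B\cup\{m\}=T\cup\{p_5\}$, and $A=\{p_1,p_6,p_7\}$.

If $a\in A$, the same argument would give $p_1\notin A$. So $\{a,c\}=\{q,m\}$.
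Since $A\cup\{m\}$ is not a diamond, $m\in T$. Now $v$ has the four neighbors
$y,q,b,m$ in the $K_5$ on $T\cup\{y,q\}$, contrary to Lemma~\ref{k6minus}.

We have shown that every wedge satisfying (d) falls under Case~2 with $n=9$. Its
ends have degree six. The vertex $c$ between them around $v$ has degree at least
seven, since it has at least four neighbors in $H$. As $M=\{c\}$, both $xvb$ and
$yva$ are wedges. They do not both satisfy (d), for the first would give
$\deg(a)\ge7$ and the second $\deg(a)=6$. By Lemma~\ref{outcomes} and symmetry,
some $K_5$ avoids $x,v,b$. It contains $y$, because $H$ has no $K_5$ and the
neighbors of $u$ induce a $5$-cycle. So its vertex-set is $\{y,c\}\cup(B-\{b\})$.
By (4), $b$ has four neighbors in it, contrary to Lemma~\ref{k6minus}.
\end{proof}

\section{Using $K_5$}\label{sec:use}

\begin{lemma}\label{bothbands}
If $G$ contains distinct copies $K,K'$ of $K_5$, then both are bands.
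\end{lemma}

\begin{proof}
Suppose that $K$ is $2$-cell. By Lemma~\ref{band} the other vertices of $G$ lie in
one face of $K$. Its boundary walk $W$ has length at most eight, since $\ex(K)=5$.
By (T3) and Lemma~\ref{share}, $K$ and $K'$ share exactly two vertices $a,b$. Let
$pqr$ be the remaining triangle of $K'$, and let $H=K\cup K'$. The six edges from
$p,q,r$ to $a,b$ divide $W$ into six arcs, possibly of length zero. Each arc lies
on a face of $H$ together with one or two of $p,q,r$.

The three arcs between two edges from the same vertex join $a$ to $b$, and by
parity so does a fourth. The walk $W$ traverses the edge $ab$ at most twice. So
any three arcs joining $a$ to $b$ have total length at least four, and any four
have total length at least six. As $W$ never immediately retraces an edge, every
closed arc has length zero. An arc joining $a$ to $b$ has length at most four, and
if equality holds, then it does not use the edge $ab$. So it is a path. Thus the
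six faces are bounded by cycles.

If one of these faces is a pentagon, then it is incident with $a$ and $b$, and a
vertex inside it would have four neighbors in $K$ or in $K'$. So every face of $H$
that contains a vertex has length at least six. Since $\ex(H)=5$, there is at most
one such face, and we may assume that $q$ is not incident with it. Then $q$ has a
neighbor $c\in V(K)-\{a,b\}$. By Lemma~\ref{k6minus}, $q$ is low and $c$ is not
adjacent to $p$. By Lemma~\ref{nod} some $K_5$ avoids the wedge $cqp$. It has at
most two vertices in $K$, and so at least two outside $H$. These lie in one disk
bounded by a cycle, contrary to (T3).
\end{proof}

\begin{lemma}\label{unique}
$G$ contains exactly one $K_5$.
\end{lemma}

\begin{proof}
There is at least one by Lemma~\ref{nod}. Suppose that $K$ and $K'$ are two. They
are bands, with boundary cycles $C$ and $C'$, say. By Lemma~\ref{share} we can
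replace both M\"obius bands by disks. This draws the graph $G^\circ$, obtained
from $G$ by deleting the ten chords, in the sphere with $C$ and $C'$ bounding
faces. Consequently,

\fact{1}{a subgraph of $G$ is planar if its edges in $K$ lie in one triangle and
its edges in $K'$ lie in one triangle.}

By (1) and Lemma~\ref{share} there is no third $K_5$. So no wedge meets both $K$
and $K'$.

\fact{2}{Neither $K$ nor $K'$ contains a low vertex.}

Suppose that $v\in V(K)$ is low, and let $w$ be its neighbor outside $K$. For each
$k\in V(K)$ nonadjacent to $w$, the wedge $wvk$ has two vertices in $K$. It
satisfies neither (b) nor, by (T3), (c) of Lemma~\ref{outcomes}. So it avoids
$K'$, and every vertex of $K'$ is adjacent to $w$ or $k$. By Lemma~\ref{k6minus}
there are two such vertices $k,k'$. By the same lemma, $K'$ contains a neighbor
$r$ of $w$ and two non-neighbors $p,q$ of $w$. The vertices $p,q$ are not in $K$,
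because the non-neighbors of $w$ in $K$ avoid $K'$. Take the triangles $vkk'$ and
$rpq$, the path $vwr$, and the four edges between $\{k,k'\}$ and $\{p,q\}$. They
form a graph with a $K_5$ minor, contrary to (1). This proves (2).

Thus outcome (c) never occurs. Choose a wedge $xvy$, meeting $K\cup K'$ if
possible. If it does meet $K\cup K'$, we may assume that $x\in V(K')$. Then (a)
holds for $K$, and we put $N=V(K)-V(K')$. If it does not, we may assume that (a)
or (b) holds for $K$, and we let $N$ consist of the five or four vertices
specified there. For each vertex of $N$ select one edge to $x$ or $y$.

These edges, the wedge and $C$ form a subgraph of $G^\circ$. Let $F$ be its face
that contains the disk bounded by $C'$. Each vertex of $V(K)-N$ belongs to $K'$ or
has a neighbor in $V(K')-V(K)$, so it is incident with $F$. Hence $N$ is the
vertex-set of a path $k_1\cdots k_m$ of $C$ with no edge incident with $F$. On the
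side away from the disk bounded by $C$, each edge $k_ik_{i+1}$ lies on a triangle
or on a pentagon through $x,v,y$. These faces are disks of the Klein bottle.

\fact{3}{If $1<i<m$ and $k_i$ is not adjacent to $x$, then some wedge has ends $x$
and $k_i$. The same holds for $y$.}

Indeed, by (2) the vertex $k_i$ has a neighbor outside $K$ other than $x$ and $y$.
That neighbor is $v$ or lies inside one of the pentagons. In either case it is low
and adjacent to both $x$ and $y$. This proves (3).

Suppose that $x\in V(K')$. By (3), $x$ is adjacent to $k_2,\ldots,k_{m-1}$, where
$m\ge3$. Together with $V(K)\cap V(K')$ these make three neighbors of $x$ in $K$.
So $k_1$ and $k_m$ are adjacent to $y$ and not to $x$. The path $k_1yk_m$ then
separates $x$ from $F$, although $x$ lies on $C'$, a contradiction.

So no wedge meets $K\cup K'$, and $m\ge4$. By (3), $k_2$ and $k_3$ are adjacent to
both $x$ and $y$. By Lemma~\ref{k6minus} we may assume that $k_1$ is adjacent to
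$x$ and $k_4$ to $y$. The disjoint paths $k_1xk_3$ and $k_2yk_4$ contradict the
fact that $C$ bounds a face of $G^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~\ref{sec:dense} that the nine graphs have no coloring. Every
graph without a coloring has a $6$-critical subgraph, so it remains to show that
$G$ does not exist.

Let $K$ be the unique $K_5$ of $G$. By Lemma~\ref{nod} every wedge avoids $K$. So
no vertex of $K$ is low, and every wedge satisfies (a) of Lemma~\ref{outcomes}.
Fix a low vertex $v$, and let $\Gamma$ be the complement of the graph induced on
its five neighbors. For $x\in V(\Gamma)$ let $\lambda(x)$ be the number of
neighbors of $x$ in $K$. If $xy$ is an edge of $\Gamma$, then $x,y\notin V(K)$ and
each vertex of $K$ is adjacent to $x$ or $y$. Hence
$$\lambda(x),\lambda(y)\in\{2,3\}\quad\hbox{and}\quad\lambda(x)+\lambda(y)\ge5 .$$
Moreover, $x$ and $y$ cannot have the same color once $K$ is colored. So $K$, $v$
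and the neighbors of $v$ induce a graph with no coloring, and $G$ has no other
vertices.

The graph $\Gamma$ has no triangle, since the vertices of a triangle would send at
least ten edges to $K$. No vertex meets all edges of $\Gamma$, since $v$ is in no
$K_5$. So $\Gamma$ has two disjoint edges $x_1x_2$ and $x_3x_4$. Let $w$ be its
fifth vertex.

Suppose that $w$ is not isolated in $\Gamma$. Then $v$ has no neighbor in $K$, and
$G$ has $11$ vertices. No $x\in V(\Gamma)$ is low, for otherwise a wedge $vxk$
would meet $K$. Since $\deg_G(x)=5-\deg_\Gamma(x)+\lambda(x)$, this gives
$\deg_\Gamma(x)\le\lambda(x)-1$. Therefore
$$|E(G)|=25+\sum_{x\in V(\Gamma)}\Bigl(\lambda(x)-\tfrac12\deg_\Gamma(x)\Bigr)
\ge25+\tfrac12\sum_{x\in V(\Gamma)}(\lambda(x)+1)\ge25+\tfrac{17}2>33,$$
contrary to (T1). So $w$ is adjacent in $G$ to $x_1,\ldots,x_4$.

Suppose that $w\in V(K)$. Then the ends of each edge of $\Gamma$ are adjacent to
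complementary pairs of $V(K)-\{w\}$. The ends of a two-edge path of $\Gamma$ would
be adjacent in $G$ and have the same three neighbors in $K$, giving a second
$K_5$. So $\Gamma$ has only two edges. Then $G$ has $10$ vertices and
$10+5+12+4=31$ edges, again contrary to (T1).

Thus $w\notin V(K)$. We may assume that $\lambda(x_1)=3$. Let
$H=G[V(K)\cup\{x_1\}]$, so that $\ex(H)=5$. The vertices $v,w,x_2,x_3,x_4$ lie in
one face $f$ of $H$. This face is not a disk, for contracting its boundary would
give a plane drawing of $K_{3,3}$. By (T1) and (T2), $f$ has length at most five.
But $x_1$ is adjacent to $v$, and each vertex of $K$ is adjacent to $x_3$ or
$x_4$. So all six vertices of $H$ are incident with $f$, a contradiction.
\end{proof}

\end{document}
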